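\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,amssymb,latexsym,hyperref}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cT}{\mathcal{T}}
\newenvironment{pf}[1]{\par\vspace{3mm}\noindent{\bf #1:}}{\hspace*{\fill}$\Box$\par\vspace{3mm}}

\title{\vspace{-0.7cm}Hedgehogs need room for two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the $2$-colour Ramsey number of the $3$-uniform hedgehog with body of order $t$ is $(1+o(1))t^2$, which is asymptotically twice its number of vertices. This improves the bound $O(t^2\log t)$ of Fox and Li and settles, in a sharp form, the question of Conlon, Fox and R\"odl of whether hedgehogs have linear Ramsey numbers.
\end{abstract}

\section{Introduction}

Given $3$-uniform hypergraphs $G$ and $H$, let $r_3(G,H)$ be the least $n$ for which every red/blue-colouring of the triples of an $n$-element set has a red copy of $G$ or a blue copy of $H$. We write $r_3(H)$ for $r_3(H,H)$ and $r_3(H;q)$ for its analogue with $q$ colours.

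The hedgehog $H_t$ is obtained from a set of $t$ vertices, its \emph{body}, by extending each pair in the body to an edge with a new vertex, the \emph{spine} of that pair. It has $\binom{t+1}{2}$ vertices and is $1$-degenerate. By Lee's solution~\cite{L17} of the Burr--Erd\H{o}s conjecture, graphs of bounded degeneracy have Ramsey numbers linear in their order. Since the work of Kostochka and R\"odl~\cite{KR06}, hedgehogs and their relatives have been the main test of how much of this survives for hypergraphs.

With more than two colours, very little survives. Conlon, Fox and R\"odl~\cite{CFR17} proved that $r_3(H_t;4)$ is exponential in $t$. Their lower bound for three colours, combined with Hajebi's recent disproof~\cite{H26} of the multicolour Erd\H{o}s--Hajnal conjecture, shows that $r_3(H_t;3)$ is superpolynomial. For two colours, however, they proved that $r_3(H_t)\le 4t^3$ and raised the possibility that $r_3(H_t)=O(t^2)$. The best bound until now, $r_3(H_t)=O(t^2\log t)$, is due to Fox and Li~\cite{FL20}. The question is a delicate one: Allen, Boyadzhiyska and Pavez-Sign\'e~\cite{ABP26} showed that giving extra spines to a bounded number of pairs can produce an $n$-vertex hypergraph with $2$-colour Ramsey number $\Omega(n^{3/2}/\log n)$.

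We determine $r_3(H_t)$ asymptotically, together with its off-diagonal version.

\begin{theorem} \label{thm:main}
The hedgehog satisfies $r_3(H_t)=(1+o(1))t^2$. More generally, as $t\to\infty$, uniformly for $2\le s\le t$,
\begin{itemize}
\item[(i)] $r_3(H_s,H_t)\le \frac12(s^2+t^2)+o(t^2)$,
\item[(ii)] $r_3(H_s,H_t)\ge \frac12(s^2+t^2)-O(t^{3/2}\sqrt{\log t})$.
\end{itemize}
\end{theorem}

In other words, one of the two hedgehogs is forced at about the point where there is room for disjoint copies of both. The order of magnitude alone has a much shorter proof, which also gives an explicit bound.

\begin{theorem} \label{thm:explicit}
For all positive integers $s$ and $t$, $r_3(H_s,H_t)\le 2(s+t)^2$. In particular, $r_3(H_t)\le 8t^2$.
\end{theorem}

From Fox and Li~\cite{FL20} we take the plan of peeling off body vertices one at a time, charging their spines fractionally to the other vertices and finishing with a matching argument. They also used peeling to show that $t^2+t$ vertices suffice for those colourings in which a triple is blue exactly when it contains an edge of some fixed graph. The new ingredient in Theorem~\ref{thm:explicit} is an application of the minimax theorem to the link of a vertex, which shows that \emph{every} vertex can be peeled in one of the two colours at a cost of $O(t)$. This is wasteful by a constant factor, because spines are reserved before the rest of the body is known. For Theorem~\ref{thm:main}(i), we choose the body by a random process whose reservations depend on its own distribution, and we obtain such a process from Brouwer's fixed point theorem.

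Section~\ref{sec:quad} contains the proofs of Theorem~\ref{thm:explicit} and Theorem~\ref{thm:main}(ii), and Sections~\ref{sec:prep} to~\ref{sec:spines} contain the proof of Theorem~\ref{thm:main}(i). Throughout, the colours are $1$ and $2$, and $\bar c$ is the colour other than $c$. We write $N_c(uv)$ for the set of $w\notin\{u,v\}$ such that $uvw$ has colour $c$. For a function $f$ on the vertices, $f(X)=\sum_{w\in X}f(w)$. Logarithms are natural.

\section{Two quadratic bounds} \label{sec:quad}

We will find spines using the standard fact that the matching number of a bipartite graph equals its fractional matching number. In our setting, it reads as follows.

\begin{lemma} \label{lem:match}
Suppose that each pair $e$ in some collection sends non-negative weight, at most $1$ in total, to vertices of $N_c(e)\cap X$, and that no vertex receives more than $1$. If the total weight sent is $k$, then at least $k$ of the pairs $e$ can be given distinct spines in $N_c(e)\cap X$.
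\end{lemma}

\begin{pf}{Proof of Theorem~\ref{thm:explicit}}
Consider a colouring of the triples of a set $V$ of order $2(s+t)^2$. We build two bodies $S_1$ and $S_2$, writing $t_c$ for the number of vertices that $S_c$ still lacks, so that initially $t_1=s$ and $t_2=t$. We also maintain a function $\rho:V\to[0,1]$, initially equal to $1$, with $\rho(V)\ge 2(t_1+t_2)^2$.

While $t_1,t_2\ge1$, pick any $v$ with $\rho(v)>0$ and reset $\rho(v)$ to $0$. Put $k_c=4t_c-2$ and
\[K_c=\{x\in\mathbb{R}^V: 0\le x\le\rho,\ x(V)=k_c\}.\]
These sets are compact, convex and non-empty. For $x_1\in K_1$ and $x_2\in K_2$, let $\Phi(x_1,x_2)=\sum_{u,w}\epsilon_{uw}x_1(w)x_2(u)$, where $\epsilon_{uw}$ is $1$ if $uvw$ has colour $1$, $-1$ if it has colour $2$ and $0$ if $u,v,w$ are not distinct. By the minimax theorem, either some $x_1$ has $\Phi(x_1,\cdot)\ge0$ on $K_2$ or some $x_2$ has $\Phi(\cdot,x_2)\le0$ on $K_1$. In both cases, we have a colour $c$ and an $x\in K_c$ such that
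\[\sum_{u\ne v} y(u)\big(x(N_c(uv))-x(N_{\bar c}(uv))\big)\ge0\qquad\text{for all }y\in K_{\bar c}.\]
Let $B$ be the set of $u\neq v$ with $x(N_c(uv))<x(N_{\bar c}(uv))$. No $y\in K_{\bar c}$ can be supported on $B$, so $\rho(B)<k_{\bar c}$. We add $v$ to $S_c$, record $x_v=x$, replace $\rho$ by $\rho-x$ and then reset $\rho$ to $0$ on $B$. The whole step reduces $\rho(V)$ by at most $1+k_1+k_2=4(t_1+t_2)-3$, while $2(t_1+t_2)^2$ falls by $4(t_1+t_2)-2$. We may therefore continue until some $S_c$ is complete.

Suppose that $v\in S_c$ was followed by $j\ge 1$ further vertices of $S_c$, so that $x_v(V)=4j+2$. Each such vertex $u$ lies outside the set $B$ defined for $v$, so $x_v(N_c(uv))\ge (4j+1)/2$. Since $x_v$ vanishes on $v$ and its predecessors, $x_v(N_c(uv)\setminus S_c)\ge j$. Thus each of these $j$ pairs $uv$ can send weight $1$ to $N_c(uv)\setminus S_c$, with at most $x_v(w)/j$ going to $w$. As $\sum_v x_v\le1$ pointwise, Lemma~\ref{lem:match} supplies spines for all pairs in $S_c$.
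\end{pf}

For the lower bound, we use a sparse random graph to keep each body almost entirely out of one part of the vertex set. Colourings in which an auxiliary graph excludes potential bodies also appear in~\cite{ABP26, CFR17, KR06}.

\begin{pf}{Proof of Theorem~\ref{thm:main}(ii)}
Let $p=\sqrt{(\log t)/t}$ and $a=\lceil5\sqrt{t\log t}\,\rceil$. In the random graph $G(t^2,p)$, the probability that some $a$ vertices are independent is at most $t^{2a}e^{-p\binom a2}=o(1)$. By Chernoff's inequality, the probability that some $t$ vertices span more than $pt^2$ edges is at most $t^{2t}e^{-pt^2/6}=o(1)$. Fix a graph $G$ for which neither event occurs.

Put $t_1=s$, $t_2=t$ and $\ell=at+pt^2$. Choose disjoint sets $V_1,V_2\subseteq V(G)$, where $|V_c|$ is the largest integer less than $\binom{t_c}2-\ell$, or $0$ if that integer is negative. A triple in $V_1\cup V_2$ with three vertices in $V_c$ gets colour $c$. A triple with exactly two vertices in $V_c$ gets colour $c$ if these two are adjacent in $G$, and colour $\bar c$ otherwise.

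Suppose that there is a copy of $H_{t_c}$ in colour $c$. Then $V_c\ne\emptyset$, since otherwise colour $c$ is unused. An edge of $G$ inside $V_{\bar c}$ lies in no triple of colour $c$, so the body has fewer than $a$ vertices in $V_{\bar c}$. Hence at least $\binom{t_c}2-\ell>|V_c|$ of its pairs are non-adjacent pairs inside $V_c$. The spines of these pairs must all lie in $V_c$, which is impossible. Since $|V_1|+|V_2|\ge\frac12(s^2+t^2)-O(\ell)$, the result follows.
\end{pf}

\section{Preparing the colouring} \label{sec:prep}

For the proof of Theorem~\ref{thm:main}(i), fix $0<\eta\le1/200$ and put
\[\gamma=\eta^5,\qquad \kappa=\eta\gamma^2/100.\]
Let $\delta>0$ be sufficiently small in terms of $\eta$ and let $t$ be sufficiently large in terms of $\eta$ and $\delta$. The constants implicit in $O(\cdot)$ will depend only on $\eta$. We begin with a lopsided version of the minimax argument.

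\begin{lemma} \label{lem:link}
Every graph on at most $2t^2$ vertices has vertex sets $A,B,D$, with $|A|,|B|\le\gamma t$ and $|D|\le2t$, such that
\begin{itemize}
\item[(i)] every vertex outside $B$ has at most $\gamma t$ neighbours in $D$,
\item[(ii)] either $|D|=2t$ or every vertex outside $D$ has at least $\gamma^2t/24$ neighbours in $A$.
\end{itemize}
\end{lemma}

\begin{pf}{Proof}
Let $U$ be the vertex set and $h=\gamma^2t/12$. Take a saddle point $(x,y)$ of
\[\sum_u y(u)\big(x(N(u))-h\big),\]
where the maximiser chooses $x\in[0,1]^U$ with $x(U)\le\gamma t/2$ and the minimiser chooses $y\in[0,1]^U$ with $y(U)\le3t$. Then $y(u)=0$ whenever $x(N(u))>h$, so
\[\sum_w x(w)\,y(N(w))=\sum_u y(u)\,x(N(u))\le 3ht=(\gamma t/2)^2.\]
Let $B=\{w:y(N(w))>\gamma t/2\}$. We have $|B|<\gamma t/2$, as otherwise the maximiser would do better by spreading weight $\gamma t/2$ evenly over $B$.

If $y(U)=3t$, select each $u$ independently with probability $y(u)$. By Chernoff's inequality and the union bound, we can obtain at least $2t$ vertices, of which at most $\gamma t$ are adjacent to any given $w\notin B$. Let $D$ consist of $2t$ of them and let $A=\emptyset$.

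If $y(U)<3t$, then $y=1$ on the set $D=\{u:x(N(u))<h\}$, so $D$ satisfies (i). If $|D|\ge2t$, we again pass to a subset of order $2t$. Otherwise, form $A$ by selecting each $w$ independently with probability $x(w)$. With high probability, $|A|\le\gamma t$ and each $u\notin D$ has at least $h/2$ neighbours in $A$.
\end{pf}

A vertex whose link yields $|D|=2t$ can be peeled with almost no waste. Once such vertices have been dealt with, we are left with the following structure.

\vspace{3mm}
\noindent{\bf Definition.} {\it A pair $(W,Q)$ of disjoint vertex sets with $|W|+|Q|\le2t^2$ is \emph{prepared} if there are sets $D_v^1,D_v^2,B_v\subseteq W$ and $A_v\subseteq Q$, for $v\in W$, such that the following hold for both colours $c$ and all distinct $u,v\in W$.
\begin{itemize}
\item[(a)] $|D_v^c|\le2t$ and $|B_v|\le2\gamma t$. Moreover, no vertex lies in $D_v^1\cup D_v^2\cup A_v$ for more than $2t/\eta$ choices of $v$.
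\item[(b)] If $u\notin B_v$, then $|N_{\bar c}(uv)\cap D_v^c|\le\gamma t$.
\item[(c)] If $u\notin B_v$ and $|D_v^c|\ge\eta t$, then $|N_c(uv)\cap A_v|\ge\kappa t$.
\item[(d)] If $u\notin D_v^c$, then $|N_{\bar c}(uv)\cap A_v|\ge\kappa t$.
\end{itemize}}

The set $D_v^c$ plays two roles. It is a source of spines if $v$ is used in colour $c$, and it is the set that later body vertices must avoid if $v$ is used in colour $\bar c$. The set $Q$ is a reservoir for correcting errors at the end, in the spirit of the absorbing method~\cite{RRS06}.

\begin{lemma} \label{lem:prep}
Let $2\le s\le t$ and suppose that a colouring on $\lceil\frac12(s^2+t^2)+100\eta t^2\rceil$ vertices has no $H_s$ in colour $1$ and no $H_t$ in colour $2$. Then there are integers $1\le t_1,t_2\le t$ and a prepared pair $(W,Q)$ with
\begin{equation} \label{eq:size}
|W|\ge\tfrac12(t_1^2+t_2^2)+70\eta t^2
\end{equation}
such that, for each $c$, the set $W\cup Q$ contains no $H_{t_c}$ of colour $c$ with its body in $W$.
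\end{lemma}

\begin{pf}{Proof}
Start with $t_1=s$, $t_2=t$ and $W$ equal to the whole vertex set $V$. As long as $t_1,t_2\ge1$ and $W$ has an unexamined vertex $v$, we examine it as follows. For each $c$, apply Lemma~\ref{lem:link} to the graph on $W\setminus\{v\}$ whose edges are the pairs $uw$ with $uvw$ of colour $\bar c$, obtaining sets $A_v^c,B_v^c,D_v^c$.
\begin{itemize}
\item If $|D_v^c|=2t$ for some $c$, choose $D'_v\subseteq D_v^c$ of order $t_c+\lceil3\eta t\rceil$, delete $\{v\}\cup D_v'\cup B_v^c$ from $W$ and reduce $t_c$ by one. We say that $v$ is \emph{peeled} in colour $c$.
\item Otherwise, record the set $E_v=D_v^1\cup D_v^2\cup A_v^1\cup A_v^2$, which has order at most $5t$, and delete from $W$ each vertex that now lies in at least $t/\eta$ recorded sets.
\end{itemize}
There are at most $2t$ steps of the first kind. Each reduces $t_c^2/2$ by $t_c-\frac12$ and deletes at most $t_c-\frac12+4\eta t$ vertices. Steps of the second kind delete at most $2t^2\cdot5t/(t/\eta)=10\eta t^2$ vertices in all, and they ensure that no vertex lies in more than $2t/\eta$ recorded sets. In particular, we finish with $|W|\ge\frac12(t_1^2+t_2^2)+82\eta t^2$.

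Let $Z$ be the set of peeled vertices. The sets $D'_v$ are disjoint from each other, from $Z$ and from the final $W$. If $v$ is peeled in colour $c$ and $u$ is still in $W$ after that step, then all but at most $\gamma t$ vertices of $D_v'$ are in $N_c(uv)$. If $t_c$ reached $0$, we could therefore give each pair of vertices peeled in colour $c$ a spine, chosen greedily from the set $D_v'$ of its earlier vertex $v$. This would yield a forbidden hedgehog. Hence $t_1,t_2\ge1$ at the end, and $E_v$ is defined for every $v\in W$.

Delete from $W$ every $v$ with $|E_v\cap Z|>\gamma^2t/48$. Since $\sum_v|E_v\cap Z|\le4t^2/\eta$, there are $O(t)$ of these. Put $B_v=B_v^1\cup B_v^2$. For distinct $u,v\in W$, the set $E_v\setminus Z$ now has at least $\gamma^2t/48$ vertices in $N_{\bar c}(uv)$ if $u\notin D_v^c$. It has at least this many in $N_c(uv)$ if $u\notin B_v$ and $|D_v^c|\ge\eta t$. Form $Q$ by selecting each vertex of $V\setminus Z$ independently with probability $\eta$. By Chernoff's inequality, we may assume that $Q$ contains at least $\kappa t$ vertices from each of these $O(t^4)$ intersections, that $|Q|\le3\eta t^2$ and that $|Q\cap D_v'|\le2\eta t$ for all $v\in Z$.

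Delete $Q$ from $W$, intersect the sets $D_v^c$ and $B_v$ with the new $W$ and put $A_v=E_v\cap Q$. Then $(W,Q)$ is prepared and satisfies \eqref{eq:size}. Finally, an $H_{t_c}$ of colour $c$ in $W\cup Q$ with its body in $W$ would extend to a forbidden hedgehog: add the vertices peeled in colour $c$ to the body and choose the new spines greedily from the sets $D_v'\setminus Q$.
\end{pf}

Since $\eta$ may be taken arbitrarily small, Theorem~\ref{thm:main}(i) follows from Lemma~\ref{lem:prep} and the next lemma.

\begin{lemma} \label{lem:embed}
If $1\le t_1,t_2\le t$ and $(W,Q)$ is a prepared pair satisfying \eqref{eq:size}, then, for some $c$, the set $W\cup Q$ contains an $H_{t_c}$ of colour $c$ with its body in $W$.
\end{lemma}

\section{Choosing the body} \label{sec:body}

Fix $t_1,t_2,W,Q$ as in Lemma~\ref{lem:embed} and let $n=|W|$, so that $70\eta t^2\le n\le2t^2$. A \emph{type} is a triple $\sigma=(v,c,j)$, where $v=v_\sigma$ is a vertex of $W$, $c$ is a colour, called the \emph{primary colour} of $\sigma$, and $j$ is an integer with $0\le j\le\lceil2/\eta\rceil$. Let $\cT$ be the set of types. We will define a random process which depends on three parameters,
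\[\pi\in[0,1]^W,\qquad \lambda\in[0,1],\qquad \psi\in[0,4]^{\cT}.\]

We think of $\pi(w)$ as the part of the vertex $w$ which is kept free. Write $\phi(z)=\min(1,\max(0,z))$. For distinct $u,v\in W$, let
\[d_c(uv)=\pi(N_c(uv)\cap W),\qquad P_c(uv)=\phi\Big(2-\frac{d_c(uv)}{\delta t^2}\Big),\qquad M(uv)=(1-P_1(uv))(1-P_2(uv)).\]
All functions of a pair $uv$ are taken to be $0$ when $u=v$. Thus $P_c$ is a continuous substitute for the indicator that a pair is \emph{$c$-poor}, in the sense that it sees little free weight in colour $c$. Put
\[a_c(v)=\sum_u\pi(u)P_c(uv),\qquad q_c(v)=\frac{1+a_c(v)}{2+a_1(v)+a_2(v)}.\]

The plan for a body of colour $c$ is as follows. Pairs which are poor in neither colour will take their spines from the weight $1-\pi$. A $c$-poor pair will use the free weight in $D_v^c$, where $v$ is one of its ends. A $\bar c$-poor pair can use almost any free weight that remains.

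\vspace{3mm}
\noindent{\bf The process.} Start with $\rho_0=\pi$ and $I_1=I_2=\emptyset$, and let $m=\lceil t/\eta\rceil$. For $i=1,\dots,m$, step $i$ is as follows.
\begin{enumerate}
\item Choose $v_i\in W$ uniformly at random, and choose a primary colour, taking $c$ with probability $q_c(v_i)$.
\item Declare the step \emph{active} with probability $\lambda\rho_{i-1}(v_i)$. If it is not active, put $\rho_i=\rho_{i-1}$ and end the step.
\item Let $j=\lfloor\rho_{i-1}(D_{v_i}^c)/(\eta t)+\xi\rfloor$, where $\xi$ is uniform in $[0,1)$. The type of the step is $\sigma_i=(v_i,c,j)$.
\item The step \emph{claims} weight $\phi(\psi(\sigma_i))\rho_{i-1}(w)$ at each $w\in D_{v_i}^c$. Subtract this from $\rho_{i-1}$ to get $\rho_i$.
\item Add $i$ to $I_c$ with probability $\phi(4-\psi(\sigma_i))$ and, independently, to $I_{\bar c}$ with probability $\phi(\psi(\sigma_i)-1)$.
\end{enumerate}

The set $I_c$ indexes our candidate body in colour $c$. As $\psi$ rises from $0$ to $4$, a vertex first claims more and more of $D_v^c$, then joins the body of colour $\bar c$ as well, and eventually leaves the body of colour $c$. Every active step joins at least one of $I_1$ and $I_2$.

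Let $\mu(\sigma)$ be the expected number of active steps of type $\sigma$, let $x_c(\sigma)$ be the expected number of these which lie in $I_c$, and let $X_c=\sum_\sigma x_c(\sigma)=\E|I_c|$. These quantities are continuous in $(\pi,\lambda,\psi)$, because each of the finitely many possible histories has a probability which is continuous in the parameters. For a function $F$ on pairs, put
\[e_c(F)=\frac12\sum_{\sigma,\tau\in\cT}x_c(\sigma)x_c(\tau)F(v_\sigma v_\tau).\]

We need two measures of the predicted demand for spines. First, for $w\in W$, let
\[F_{c,w}(uv)=\frac{M(uv)\,\mathbf 1[w\in N_c(uv)]}{\max(d_c(uv),\delta t^2)},\qquad g(w)=e_1(F_{1,w})+e_2(F_{2,w}).\]
Since $M(uv)=0$ when $d_c(uv)\le\delta t^2$, we have
\begin{equation} \label{eq:spread}
\sum_w\pi(w)F_{c,w}(uv)=M(uv).
\end{equation}
Second, we divide the responsibility for a poor pair between its ends. If $\sigma$ has primary colour $c$, let
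\[R(\sigma,\tau)=P_c(v_\sigma v_\tau)\,\phi\Big(\frac{1+\psi(\tau)-\psi(\sigma)}2\Big)\]
when $\tau$ also has primary colour $c$, and let $R(\sigma,\tau)=0$ otherwise. In the former case,
\begin{equation} \label{eq:share}
R(\sigma,\tau)+R(\tau,\sigma)=P_c(v_\sigma v_\tau).
\end{equation}
The predicted demand on $\sigma$ is $b(\sigma)=\sum_\tau x_c(\tau)R(\sigma,\tau)$, where $c$ is again the primary colour of $\sigma$.

\begin{lemma} \label{lem:fixed}
The parameters may be chosen so that
\begin{itemize}
\item[(i)] $\pi(w)g(w)=1-\pi(w)$ for every $w\in W$,
\item[(ii)] $X_c\le t_c+\eta t$ for both $c$, with equality for some $c$ if $\lambda<1$,
\item[(iii)] an active step of type $\sigma$ always claims total weight at most $b(\sigma)+3\eta t$, and it claims at least $b(\sigma)+\eta t$ if $\psi(\sigma)<4$.
\end{itemize}
\end{lemma}

\begin{pf}{Proof}
Let $\Delta=\min_c(t_c+\eta t-X_c)$ and, for $\sigma=(v,c,j)$, let $\Delta_\sigma=b(\sigma)+2\eta t-\phi(\psi(\sigma))j\eta t$. The map given by
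\[\pi(w)\mapsto\frac1{1+g(w)},\qquad \lambda\mapsto\phi(\lambda+\Delta),\qquad \psi(\sigma)\mapsto4\phi\Big(\frac{\psi(\sigma)+\Delta_\sigma}4\Big)\]
sends the box of parameters continuously to itself, so it has a fixed point by Brouwer's theorem. At this point, (i) is immediate. We cannot have $\lambda=0$, since then $\Delta>0$. Hence $\Delta\ge0$, with equality if $\lambda<1$, which is (ii). In the same way, $\psi(\sigma)\ne0$, so $\Delta_\sigma\ge0$, with equality if $\psi(\sigma)<4$. The weight claimed by a step of type $\sigma$ is within $\eta t$ of $\phi(\psi(\sigma))j\eta t$, so (iii) follows.
\end{pf}

From now on, we use these parameters. The next lemma is where the constant in Theorem~\ref{thm:main} comes from. The weight claimed by a vertex which does not join its primary body appears to be wasted, but it is paid for by pairs in the other body.

\begin{lemma} \label{lem:budget}
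On pairs of distinct vertices, $P_1P_2=0$ and $M+P_1+P_2=1$. Moreover,
\begin{equation} \label{eq:budget}
\pi(W)\ge67\eta t^2+e_1(P_1+P_2)+e_2(P_1+P_2),
\end{equation}
and $X_c=t_c+\eta t$ for some $c$.
\end{lemma}

\begin{pf}{Proof}
Summing Lemma~\ref{lem:fixed}(i) over $w$ and using \eqref{eq:spread} gives $\pi(W)=n-e_1(M)-e_2(M)$. By \eqref{eq:size} and Lemma~\ref{lem:fixed}(ii),
\[n\ge\tfrac12(X_1^2+X_2^2)+67\eta t^2.\]
As $e_c(M)\le X_c^2/2$, we get $\pi(W)\ge67\eta t^2$. Therefore $d_1(uv)+d_2(uv)\ge\pi(W)-2>4\delta t^2$ for $u\neq v$, which proves the first assertion. It follows that $e_c(M)+e_c(P_1+P_2)\le X_c^2/2$, and this gives \eqref{eq:budget}.

We now bound the expected weight claimed. Fix $c$, let $\sigma$ and $\tau$ range over the types of primary colour $c$ and write $z_\sigma=\phi(4-\psi(\sigma))$, so that $x_c(\sigma)=z_\sigma\mu(\sigma)$. Then
\[\sum_\sigma\mu(\sigma)b(\sigma)=\sum_{\sigma,\tau}x_c(\sigma)x_c(\tau)R(\sigma,\tau)+\sum_{\sigma,\tau}\mu(\sigma)\mu(\tau)(1-z_\sigma)z_\tau R(\sigma,\tau).\]
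By \eqref{eq:share}, the first sum on the right is at most $e_c(P_c)$. A non-zero term in the second sum has $\psi(\sigma)>3$ and $\psi(\tau)>\psi(\sigma)-1>2$, so that $\mu(\sigma)=x_{\bar c}(\sigma)$ and $\mu(\tau)=x_{\bar c}(\tau)$. Since $R(\sigma,\tau)\le P_c(v_\sigma v_\tau)$ and $(1-z_\sigma)z_\tau+(1-z_\tau)z_\sigma\le1$, the second sum is at most $e_{\bar c}(P_c)$.

The expected number of active steps is at most $X_1+X_2\le3t$. Adding over both colours and using Lemma~\ref{lem:fixed}(iii), we see that the expected weight claimed is at most
\[e_1(P_1+P_2)+e_2(P_1+P_2)+9\eta t^2.\]
By \eqref{eq:budget}, $\E\rho_i(W)\ge58\eta t^2$ for every $i$. If $\lambda=1$, the expected number of active steps would then be at least $m\cdot58\eta t^2/n\ge29t$, a contradiction. So $\lambda<1$ and Lemma~\ref{lem:fixed}(ii) applies.
\end{pf}

For the rest of the proof, fix a colour $c$ with $X_c=t_c+\eta t$ and write $I=I_c$ and $x=x_c$. We must check that a typical run of the process matches the predictions. We use the Efron--Stein inequality~\cite{ES81, S86}: if $Y$ is a bounded function of independent variables $\omega_1,\dots,\omega_m$ and $Y^{(i)}$ is obtained by replacing $\omega_i$ with an independent copy, then $\operatorname{Var}Y\le\frac12\sum_i\E(Y-Y^{(i)})^2$.

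\begin{lemma} \label{lem:conc}
We have $\operatorname{Var}|I|=O(t)$. Moreover, for every $F:\cT\times\cT\to[0,1]$,
\begin{align}
\E\sum_{i\in I}\Big|\sum_{k\in I}F(\sigma_i,\sigma_k)-\sum_\tau x(\tau)F(\sigma_i,\tau)\Big|&=O(t^{3/2}), \label{eq:local}\\
\E\,\Big|\sum_{i,k\in I}F(\sigma_i,\sigma_k)-\sum_{\sigma,\tau}x(\sigma)x(\tau)F(\sigma,\tau)\Big|&=O(t^{3/2}). \label{eq:global}
\end{align}
\end{lemma}

\begin{pf}{Proof}
Let $\omega_i$ consist of $v_i$, the number $\xi$ and one uniform number in $[0,1)$ for each of the other decisions in step $i$, an event of probability $p$ taking place when its number is less than $p$. The \emph{outcome} of a step records whether it is active and, if so, its type and the sets it joins.

Fix $i$ and compare the process with a second run, marked by primes, in which only $\omega_i$ is resampled. Let $L_k$ count the steps among the first $k$ whose outcomes differ, so $L_i\le1$. A step with the same outcome in both runs multiplies $\rho$ and $\rho'$ by the same factors in $[0,1]$, so it does not increase $\|\rho-\rho'\|_1$. Any other step increases this distance by at most $4t$. Thus $\|\rho_k-\rho_k'\|_1\le4tL_k$.

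For $k\ge i$, both runs choose the same vertex and primary colour at step $k+1$. Their outcomes can differ only if they disagree about activity or about $j$. Given the past, property (a) bounds the probability of this by
\[\frac1n\sum_{v\in W}\bigg(|\rho_k(v)-\rho_k'(v)|+\frac1{\eta t}\sum_{w\in D_v^1\cup D_v^2}|\rho_k(w)-\rho_k'(w)|\bigg)\le\Big(1+\frac2{\eta^2}\Big)\frac{4tL_k}n=O(L_k/t).\]
Since $L_k$ is a non-negative integer, $\E L_{k+1}^2\le(1+O(1/t))\E L_k^2$, and so $\E L_m^2=O(1)$. The Efron--Stein inequality now gives
\begin{equation} \label{eq:var}
\operatorname{Var}\sum_{k\in I}f(\sigma_k)=O(t)\qquad\text{for every }f:\cT\to[0,1].
\end{equation}
In particular, $\operatorname{Var}|I|=O(t)$.

Put $\bar F(\sigma)=\sum_\tau x(\tau)F(\sigma,\tau)$ and $Y(\sigma)=\sum_{k\in I}F(\sigma,\sigma_k)-\bar F(\sigma)$. For fixed $\sigma$, the variable $Y(\sigma)$ has mean zero, so $\E|Y(\sigma)|=O(\sqrt t)$ by \eqref{eq:var}. If $i\in I$, then
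\[|Y(\sigma_i)|\le L_m+\sum_{\sigma:\,v_\sigma=v_i}|Y'(\sigma)|.\]
The sum has $O(1)$ terms and the second run is independent of $v_i$, so the right-hand side has expectation $O(\sqrt t)$. Summing over $i$ proves \eqref{eq:local}. To deduce \eqref{eq:global}, apply \eqref{eq:var} with $f=\bar F/(2t)$.
\end{pf}

\section{Attaching the spines} \label{sec:spines}

Call $i\in I$ \emph{primary} if its primary colour is $c$ and \emph{secondary} otherwise. So far we have made no provision for $c$-poor pairs with a secondary end. A weighted form of the double-counting argument in~\cite{CFR17} will show that these are rare.

\begin{lemma} \label{lem:dich}
For every $v\in W$, $q_{\bar c}(v)a_c(v)\le1+2\delta t^2$.
\end{lemma}

\begin{pf}{Proof}
In the expansion $a_1(v)a_2(v)=\sum_{u,w}\pi(u)P_1(uv)\pi(w)P_2(wv)$, the non-zero terms have $u,v,w$ distinct, since $P_1P_2=0$. If $P_1(uv)>0$, then $d_1(uv)<2\delta t^2$, so the terms in which $uvw$ has colour $1$ contribute at most $2\delta t^2a_1(v)$. Likewise, the others contribute at most $2\delta t^2a_2(v)$. Hence $a_1(v)a_2(v)\le2\delta t^2(a_1(v)+a_2(v))$, and the bound follows from the definition of $q_{\bar c}$.
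\end{pf}

\begin{pf}{Proof of Lemma~\ref{lem:embed}}
For a function $F$ on pairs, write $\hat e(F)=\frac12\sum_{i,k\in I}F(v_iv_k)$. We first show that, with positive probability, all of the following hold.
\begin{itemize}
\item[(E1)] $|I|\ge t_c+\eta t/2$.
\item[(E2)] $\sum_{w\in W}|\hat e(F_{c,w})-e_c(F_{c,w})|\le\delta t^2$.
\item[(E3)] $\sum_{i\text{ primary}}\big|\sum_{k\in I}R(\sigma_i,\sigma_k)-b(\sigma_i)\big|\le\delta t^2$.
\item[(E4)] $\hat e(P_1+P_2)\le\pi(W)-66\eta t^2$.
\item[(E5)] At most $\eta t/4$ indices $i$ have $v_k\in B_{v_i}\cup\{v_i\}$ for some $k\ne i$.
\item[(E6)] $\sum_{i\text{ secondary}}\sum_{k\in I}P_c(v_iv_k)=O(\delta t^2)$.
\item[(E7)] $\sum_{i\ne k}|A_{v_i}\cap A_{v_k}|=O(t^2)$.
\end{itemize}
The first four hold with probability $1-o(1)$, by Lemma~\ref{lem:conc} and the inequalities of Chebyshev and Markov. For (E2), we apply \eqref{eq:global} to each $\delta t^2F_{c,w}$, which shows that the sum has expectation $O(t^{3/2}/\delta)$. For (E3) we use \eqref{eq:local}, and for (E4) we use \eqref{eq:global} and \eqref{eq:budget}.

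Since $v_1,\dots,v_m$ are independent and uniform, (a) shows that the count in (E5) has expectation at most $m^2(2\gamma t+1)/n\le\eta^2t$. It also shows that the sum in (E7) has expectation at most $m^2|Q|\big(2t/(\eta n)\big)^2=O(t^2)$. For (E6), the primary colour of step $i$ depends only on $\omega_i$, while step $k$ can be active only if the relevant number in $\omega_k$ is less than $\pi(v_k)$. By Lemma~\ref{lem:dich}, the sum therefore has expectation at most
\[\frac{m^2}{n^2}\sum_{v\in W}q_{\bar c}(v)a_c(v)=O(\delta t^2).\]
With suitable implicit constants, each of (E5), (E6) and (E7) thus fails with probability at most $1/10$.

Fix a run satisfying (E1)--(E7). Discard the indices counted in (E5) and let $S$ be the set of vertices $v_i$ for the remaining $i\in I$. These vertices are distinct, $|S|\ge t_c+\eta t/4$ and $u\notin B_v$ for all distinct $u,v\in S$.

We next find spines in $W$ for almost all pairs in $S$. Each pair $uv$ wishes to send weight $1=M(uv)+P_c(uv)+P_{\bar c}(uv)$ to $N_c(uv)$. We treat the three parts in turn, using capacity $1-\pi(w)$ at $w$ for the first and capacity $\pi(w)$ for the other two.

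For the part $M$, let $uv$ send $\pi(w)F_{c,w}(uv)$ to each $w$, which is the right total by \eqref{eq:spread}. Then $w$ receives at most $\pi(w)\hat e(F_{c,w})$, whereas $\pi(w)e_c(F_{c,w})\le1-\pi(w)$ by Lemma~\ref{lem:fixed}(i). By (E2), we can respect the capacities by cancelling weight at most $\delta t^2$.

For the part $P_c$, we ignore pairs with a secondary end, losing $O(\delta t^2)$ by (E6). If $i$ and $k$ are both primary, then, by \eqref{eq:share}, it is enough for $v_iv_k$ to send $R(\sigma_i,\sigma_k)$ into the weight claimed at step $i$ and $R(\sigma_k,\sigma_i)$ into the weight claimed at step $k$. The claims of all steps add up to at most $\pi$ pointwise. A primary $i$ has $\psi(\sigma_i)<4$, so its claim has total weight at least $b(\sigma_i)+\eta t$. By (b), for each other $v_k\in S$, at most $\gamma t+1\le\eta t$ of this weight lies outside $N_c(v_iv_k)$. We can therefore meet the requests made of step $i$ greedily, until either all are met or weight $b(\sigma_i)$ has been sent. By (E3), the unmet requests total at most $\delta t^2$.

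For the part $P_{\bar c}$, any pair with $P_{\bar c}(uv)>0$ has $d_c(uv)\ge\pi(W)-2\delta t^2-2$. By (E4), this exceeds the combined demand of the parts $P_c$ and $P_{\bar c}$ over all pairs. So this part can be sent in full, greedily, into what is left of $\pi$.

By Lemma~\ref{lem:match}, all but $O(\delta t^2)$ of the pairs in $S$ receive distinct spines of colour $c$ in $W$. We withdraw the at most $m$ spines which lie in $S$ itself and call the pairs without a spine \emph{bare}. There are still $O(\delta t^2)$ of these.

It remains to deal with the bare pairs using $Q$. Say that $w\in Q$ is \emph{crowded} if it lies in $A_v$ for more than $\delta^{-1/4}$ vertices $v\in S$. By (E7), there are $O(\delta^{1/4}t^2)$ pairs $(v,w)$ with $v\in S$ and $w\in A_v$ crowded. Delete from $S$ each $v$ which is in more than $\delta^{1/2}t$ bare pairs or for which $A_v$ has more than $\kappa t/2$ crowded vertices. This deletes $O(\delta^{1/4}t)$ vertices. As $\delta$ is small in terms of $\eta$, we may choose a set $S'$ of $t_c$ surviving vertices.

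Let $v_iv_k$ be a bare pair in $S'$ with $i<k$. We claim that $|N_c(v_iv_k)\cap A_{v_i}|\ge\kappa t$. If $i$ is primary, then it claimed weight at least $\eta t$, so $|D_{v_i}^c|\ge\eta t$ and (c) applies. If $i$ is secondary, then $\psi(\sigma_i)>1$, so $\rho_i$ vanishes on $D_{v_i}^{\bar c}$. Since the later step $k$ was active, $v_k\notin D_{v_i}^{\bar c}$ and (d) applies with the colours exchanged.

Offer to this pair the uncrowded vertices of $N_c(v_iv_k)\cap A_{v_i}$. Every bare pair in $S'$ is offered at least $\kappa t/2$ vertices, while every vertex is offered to at most $\delta^{-1/4}\cdot\delta^{1/2}t\le\kappa t/2$ pairs. By Hall's theorem, the bare pairs have distinct spines in $Q$. Hence $S'$ is the body of an $H_{t_c}$ of colour $c$. This proves the lemma and, with it, Theorem~\ref{thm:main}(i).
\end{pf}

\section{Concluding remarks}

\subsection{The error term}

In our lower bound, the loss of order $t^{3/2}\sqrt{\log t}$ comes from balancing two effects. If the auxiliary graph is too sparse, a body can place many vertices on the wrong side, and if it is too dense, many pairs can take their spines from the wrong side. We do not know whether a loss of this kind is unavoidable, and our upper bound is too imprecise to decide even the sign of $r_3(H_t)-t^2$.

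\begin{problem}
Is it true that $r_3(H_t)=t^2-t^{3/2+o(1)}$?
\end{problem}

\subsection{Sparser bodies}

For a graph $G$, let $G^+$ be the $3$-uniform hypergraph obtained by giving each edge of $G$ its own spine, so that $H_t=K_t^+$. The example in~\cite{ABP26} shows that $r_3(G^+)$ need not be linear in the order of $G^+$ if multiple edges are allowed. Theorem~\ref{thm:explicit} gives a linear bound for simple graphs whose density is bounded away from zero, which suggests the following question.

\begin{problem}
Is there a constant $C$ such that $r_3(G^+)\le C|V(G^+)|$ for every simple graph $G$?
\end{problem}

\end{document}
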